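\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The weak-type $(1,1)$ constant of the vector Riesz transform]{The weak-type $(1,1)$ constant of the vector Riesz transform lies strictly between Davis's constant and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vector Riesz transform on $\R^n$ is of weak-type $(1,1)$ with constant at most $11/6$ in every dimension, which improves the constant $2$ of Ouyang, Spector, and Stockdale. The proof combines an obstacle problem whose constraint depends on the gradient with a dimension-free integral inequality of degree six. We also prove that for $n\ge2$ the best constant is strictly larger than Davis's constant, which is the sharp constant for each individual Riesz transform.
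\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\mathbb N$ and $c_n:=\Gamma(\frac{n+1}{2})\pi^{-\frac{n+1}{2}}$. The vector Riesz transform of $f\in C_c^\infty(\R^n)$ is
\[
Rf(x)=(R_1f(x),\dots,R_nf(x)):=c_n\,p.v.\int_{\R^n}\frac{y-x}{|y-x|^{n+1}}f(y)\,dy.
\]
Equivalently, $R=\nabla\Lambda^{-1}$, where $\Lambda:=(-\Delta)^{1/2}$. Input functions are real-valued throughout the paper. We write $C_n$ for the least constant such that
\begin{equation}\label{eq:weak}
\|Rf\|_{L^{1,\infty}(\R^n)}:=\sup_{\lambda>0}\lambda|\{x\in\R^n\colon|Rf(x)|>\lambda\}|\le C_n\|f\|_{L^1(\R^n)}
\end{equation}
for all $f\in L^1(\R^n)$. Davis \cite{Davis} proved that
\[
C_1=K_D:=\frac{\pi^2}{8}\bigg(\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}\bigg)^{-1}=1.3468\ldots,
\]
and Ouyang, Spector, and Stockdale \cite{OSS} recently proved that $C_n\le2$ for all $n$, answering a question of Stein \cite[p.~203]{Stein}. These results give two natural candidates, $K_D$ and $2$, for the optimal dimension-free constant $\sup_nC_n$.

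We show that neither is correct. Our main result lowers the upper bound.

\begin{thm}\label{thm:main}
If $n\ge1$ and $f\in L^1(\R^n)$, then
\[
\|Rf\|_{L^{1,\infty}(\R^n)}\le\frac{11}{6}\|f\|_{L^1(\R^n)}.
\]
\end{thm}

Our second result shows that Davis's inequality does not extend to the vector transform.

\begin{thm}\label{thm:lower}
If $n\ge2$, then $C_n>1.348>K_D$.
\end{thm}

\noindent We do not determine $C_n$ for $n\ge2$, and we do not expect either numerical bound to be optimal.

Before \cite{OSS}, the best available estimate was that of Janakiraman \cite{Jan}, of order $\log n$ for each component $R_j$. Since \cite{OSS}, the constant $2$ has been carried over to complete Riemannian manifolds \cite{CJLL}, to magnetic Schr\"odinger operators \cite{Ouh}, and to a general semigroup setting \cite{BHV2}; the last paper also shows that $2$ is optimal for a class of L\'evy multipliers. The work closest to ours, after \cite{OSS}, is that of Ba\~nuelos, Hormozi, and Volberg \cite{BHV}. They proved that each component $R_j$ has weak-type $(1,1)$ norm exactly $K_D$ in every dimension, and they left the vector constant as a separate question. To our knowledge, $K_D\le C_n\le2$ were the best known bounds for \eqref{eq:weak} in general dimension.

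The argument of \cite{OSS} splits $f$ as $\mu+\Lambda u$ with $\mu$ bounded and then applies Plancherel's theorem to $\mu$. We change both steps. First, we construct a decomposition in which $\mu$ and $R\mu$ are bounded simultaneously. It is convenient to do this on the torus $\T^n=\R^n/\mathbb Z^n$, where $\Lambda$ and $R$ are the Fourier multipliers with symbols $2\pi|k|$ and $ik/|k|$, both taken to be zero at $k=0$. We write $\bar f$ for the mean of $f$ over $\T^n$.

\begin{thm}\label{thm:decomp}
If $f\in C^\infty(\T^n)$ and $|\bar f|<1$, then there exist $\mu\in L^\infty(\T^n)$ and a Lipschitz function $u$ on $\T^n$ such that
\[
f=\mu+\Lambda u,
\]
where
\begin{enumerate}
\item $\mu^2+|R\mu|^2\le1$ almost everywhere on $\T^n$,
\item $\mu^2+|R\mu|^2=1$ almost everywhere on $\Omega:=\{x\in\T^n\colon u(x)\ne0\}$, and
\item $\|\mu\|_{L^1(\T^n)}\le\|f\|_{L^1(\T^n)}$.
\end{enumerate}
Moreover, $\nabla u=0$ almost everywhere on $\T^n\setminus\Omega$.
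\end{thm}

Second, we replace Plancherel's theorem by an inequality of higher degree. Define
\begin{equation}\label{eq:B}
B(p,s):=\frac1{120}\Big(106(s-p^2)+6s^2-102p^2s+7p^4+8s^3-75p^2s^2+8p^4s\Big)
\end{equation}
on the set $\mathcal D:=\{(p,s)\in\R\times[0,\infty)\colon p^2+s\le1\}$.

\begin{thm}\label{thm:B}
The polynomial $B$ has the following properties:
\begin{enumerate}
\item $B(p,s)+\frac{11}{6}|p|\ge0$ for all $(p,s)\in\mathcal D$,
\item $B(p,s)+\frac{11}{6}|p|\ge1$ for all $(p,s)\in\mathcal D$ with $p^2+s=1$, and
\item if $n\ge1$ and $\mu\in L^\infty(\T^n)$ satisfies $\mu^2+|R\mu|^2\le1$ almost everywhere, then
\[
\int_{\T^n}B(\mu,|R\mu|^2)\,dx\le0.
\]
\end{enumerate}
\end{thm}

The main theorem follows quickly from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By transference (Lemma \ref{lem:transfer} below) and homogeneity, it is enough to show that
\[
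|\{x\in\T^n\colon|Rf(x)|>1\}|\le\frac{11}{6}\|f\|_{L^1(\T^n)}
\]
for $f\in C^\infty(\T^n)$. This is trivial if $|\bar f|\ge1$. Otherwise, let $\mu$, $u$, and $\Omega$ be given by Theorem \ref{thm:decomp}. Then $Rf=R\mu+\nabla u$, so $|Rf|=|R\mu|\le1$ almost everywhere outside $\Omega$. Parts (1) and (2) of Theorems \ref{thm:decomp} and \ref{thm:B} give
\[
\mathbf 1_\Omega\le B(\mu,|R\mu|^2)+\frac{11}{6}|\mu|
\]
almost everywhere. Integrating and using part (3) of each theorem, we obtain
\[
|\{|Rf|>1\}|\le|\Omega|\le\frac{11}{6}\|\mu\|_{L^1(\T^n)}\le\frac{11}{6}\|f\|_{L^1(\T^n)}.\qedhere
\]
\end{proof}

Let us indicate where the gain comes from. With $s-p^2$ in place of $B$, property (3) follows from Plancherel's theorem, and the same proof yields the constant $2$. That argument loses nothing only if $(|\mu|,|R\mu|)$ takes the values $(0,0)$, $(1,0)$, and $(0,1)$, so that $\mu$ and $R\mu$ live on disjoint sets. Theorem \ref{thm:B} forces them to overlap by an amount that does not depend on $n$. To prove it, we evaluate $B$ on the harmonic extension of $(\mu,R\mu)$ and show that the Laplacian of the result becomes nonpositive after a weighted form of Bochner's identity is subtracted. For Theorem \ref{thm:decomp}, we solve a regularized version of the problem
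\[
f=\mu+\Lambda u,\qquad \mu\in\operatorname{Sign}(u)\sqrt{1-|Rf-\nabla u|^2},
\]
where $\operatorname{Sign}(0)=[-1,1]$, and pass to the limit. For Theorem \ref{thm:lower}, we follow Davis's extremal example only until the input reaches a fixed size. We then bring $|Rf|$ up to $1$ by oscillating in a perpendicular direction, which turns out to cost less in $L^1$.

Several of these ideas have earlier sources. The use of a decomposition $f=\mu+\Lambda u$ together with the locality of $\nabla u$ is due to \cite{OSS}. The penalization of the sign graph and the accompanying $L^1$ estimate go back to Br\'ezis and Strauss \cite{BS}; see \cite{BHV2,Ouh} for their use in weak-type estimates. Our passage to the limit uses the test function technique of viscosity solutions \cite{CL}. The function $B$ is a special function in the sense of Burkholder \cite{Bur}. The plan of proving an integral inequality under a restriction on the range, and then removing the restriction, appears in \cite{BHV}, where both steps are carried out differently and for a single component. Separating frequencies to obtain lower bounds is a standard device; see \cite{Bou,GMS}.

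Section \ref{sec:prelim} collects facts about $\Lambda$ and the transference lemma. In Section \ref{sec:penal} we solve the penalized problem, and in Section \ref{sec:decomp} we deduce Theorem \ref{thm:decomp}. Section \ref{sec:B} contains the proof of Theorem \ref{thm:B}, and Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We identify functions on $\T^n$ with periodic functions on $\R^n$. We use the standard facts that if $v\in H^1(\T^n)$ and $c\in\R$, then $\nabla(v-c)^+=\mathbf 1_{\{v>c\}}\nabla v$ and $\nabla v=0$ almost everywhere on $\{v=c\}$; see \cite[Section 7.4]{GT}.

For $v\in C^2(\R^n)$ with $|v(x)|\le C(1+|x|)^{1/2}$, we set
\begin{equation}\label{eq:pointwise}
\Lambda v(x):=\frac{c_n}{2}\int_{\R^n}\frac{2v(x)-v(x+y)-v(x-y)}{|y|^{n+1}}\,dy.
\end{equation}
Since $c_n\int_{\R^n}(1-\cos2\pi k\cdot y)|y|^{-n-1}\,dy=2\pi|k|$ (see \cite[Section 3]{DNPV}), this agrees with the multiplier definition when $v$ is periodic. The first lemma lists the properties of $\Lambda$ that we need.

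\begin{lemma}\label{lem:Lambda}
The following statements hold.
\begin{enumerate}
\item If $v$ is as in \eqref{eq:pointwise} and has a global minimum at $x_0$, then $\Lambda v(x_0)\le0$.
\item If $v\in H^1(\T^n)$ and $\Phi\colon\R\to\R$ is Lipschitz and nondecreasing, then $\int_{\T^n}\Phi(v)\Lambda v\,dx\ge0$.
\item If $\phi(x):=(1+|x|^2)^{1/4}$, then $\nabla\phi$ and $\Lambda\phi$ are bounded on $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:pointwise}. For part (2), Parseval's identity gives
\[
\int_{\T^n}\Phi(v)\Lambda v\,dx=\frac{c_n}2\int_{\R^n}\int_{\T^n}\frac{\big(v(x+y)-v(x)\big)\big(\Phi(v(x+y))-\Phi(v(x))\big)}{|y|^{n+1}}\,dxdy,
\]
and the integrand is nonnegative. For part (3), the first and second derivatives of $\phi$ are bounded, and $|\phi(x+y)-\phi(x)|\le|y|^{1/2}$. The numerator in \eqref{eq:pointwise} is therefore $O(\min\{|y|^2,|y|^{1/2}\})$, uniformly in $x$.
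\end{proof}

The second lemma is a transference principle of de Leeuw type \cite{dL}. We give the proof because it matters that no constant is lost.

\begin{lemma}\label{lem:transfer}
Consider the inequality
\begin{equation}\label{eq:torus}
\|Rf\|_{L^{1,\infty}(\T^n)}\le C\|f\|_{L^1(\T^n)}.
\end{equation}
If \eqref{eq:torus} holds for all $f\in C^\infty(\T^n)$, then $C_n\le C$. Conversely, \eqref{eq:torus} holds with $C=C_n$ for all $f\in L^2(\T^n)$ with $\bar f=0$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^n)$ and put $f_\ell(x):=\sum_{k\in\mathbb Z^n}f(\ell(x+k))$ for $\ell\in\mathbb N$. Then $\|f_\ell\|_{L^1(\T^n)}\le\ell^{-n}\|f\|_{L^1(\R^n)}$. For each $x\in\R^n$,
\[
Rf_\ell(x/\ell)=\ell^{-n}\sum_{k\ne0}\frac{ik}{|k|}\widehat f(k/\ell)e^{2\pi ik\cdot x/\ell}
\]
is a Riemann sum that converges to $Rf(x)$ as $\ell\to\infty$. Fatou's lemma, applied on the cubes $[-\ell/2,\ell/2]^n$, gives
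\[
\lambda|\{|Rf|>\lambda\}|\le\liminf_{\ell\to\infty}\lambda\ell^n|\{x\in\T^n\colon|Rf_\ell(x)|>\lambda\}|\le C\|f\|_{L^1(\R^n)}.
\]
This extends to $f\in L^1(\R^n)$ by density and Fatou's lemma, because convergence in $L^1(\R^n)$ implies convergence in measure of the Riesz transforms.

For the converse, a similar approximation reduces matters to a trigonometric polynomial $f$ with $\bar f=0$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $[0,1]^n$, and put $\chi_\ell(x):=\chi(x/\ell)$. For $k\ne0$ and $e_k(x):=e^{2\pi ik\cdot x}$, we have
\[
\ell^{-n}\Big\|R(\chi_\ell e_k)-\frac{ik}{|k|}\chi_\ell e_k\Big\|_{L^2(\R^n)}^2=\int_{\R^n}\Big|\frac{k+\xi/\ell}{|k+\xi/\ell|}-\frac k{|k|}\Big|^2|\widehat\chi(\xi)|^2\,d\xi\longrightarrow0.
\]
Hence $\ell^{-n}\|R(\chi_\ell f)-\chi_\ell Rf\|^2_{L^2(\R^n)}\to0$. For $\lambda'>\lambda>0$, Chebyshev's inequality on $[0,\ell]^n$ now yields
\begin{align*}
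|\{x\in\T^n\colon|Rf(x)|>\lambda'\}|&\le\ell^{-n}|\{|R(\chi_\ell f)|>\lambda\}|+o(1)\\
&\le\frac{C_n}{\lambda}\|\chi\|_{L^1(\R^n)}\|f\|_{L^1(\T^n)}+o(1).
\end{align*}
Let $\ell\to\infty$, then $\lambda\to\lambda'$, and finally $\|\chi\|_{L^1(\R^n)}\to1$.
\end{proof}

\section{The penalized obstacle problem}\label{sec:penal}

In this section and the next, fix $f\in C^\infty(\T^n)$ with $|\bar f|<1$, and choose $V\in C^\infty(\T^n)$ with $f=\bar f+\Lambda V$. For $\eps>0$, $t\in\R$, and $q\in\R^n$, define
\[
L_\eps:=\Lambda+\eps(1-\Delta),\qquad\beta_\eps(t):=\max\{-1,\min\{1,t/\eps\}\},\qquad h(q):=\sqrt{(1-|q|^2)^+}.
\]
We study the equation
\begin{equation}\label{eq:penal}
\bar f+L_\eps w=\beta_\eps(V-w)\,h(\nabla w)\qquad\text{on }\T^n.
\end{equation}
We begin with existence and a gradient bound.

\begin{proposition}\label{prop:exist}
If $\eps>0$, then \eqref{eq:penal} has a solution $w_\eps\in C^2(\T^n)$ with $|\nabla w_\eps|\le1$.
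\end{proposition}

\begin{proof}
The operator $L_\eps^{-1}$ is bounded from $L^2(\T^n)$ to $H^2(\T^n)$, and $\beta_\eps$ and $h$ are bounded and continuous. Thus
\[
w\longmapsto L_\eps^{-1}\big(\beta_\eps(V-w)h(\nabla w)-\bar f\big)
\]
is a continuous map of $H^1(\T^n)$ into itself. Its range is bounded in $H^2(\T^n)$, hence precompact in $H^1(\T^n)$. Schauder's fixed point theorem gives a solution $w=w_\eps\in H^2(\T^n)$ of \eqref{eq:penal}.

Let $e$ be a unit vector, and put $v:=\partial_ew$ and $\zeta:=(v-1)^+$, both in $H^1(\T^n)$. We have $h(\nabla w)=0$ on $\{v>1\}$ and $\partial_e\zeta=0$ almost everywhere on $\{v\le1\}$. Multiplying \eqref{eq:penal} by $-\partial_e\zeta$ and integrating, we therefore find
\[
0=\int_{\T^n}\big(\zeta\Lambda v+\eps v\zeta+\eps\nabla v\cdot\nabla\zeta\big)\,dx\ge\eps\int_{\T^n}\zeta^2\,dx,
\]
where we used Lemma \ref{lem:Lambda}(2). So $\partial_ew\le1$ almost everywhere. Letting $e$ range over a countable dense set gives $|\nabla w|\le1$.

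It follows that $\Lambda w=-\sum_jR_j\partial_jw\in L^r(\T^n)$ for every $1<r<\infty$. By \eqref{eq:penal}, $\Delta w\in L^r(\T^n)$, and so $w\in W^{2,r}(\T^n)$ and $\Lambda w\in W^{1,r}(\T^n)$. Taking $r>n$ shows that $\nabla w$ and $\Lambda w$ are H\"older continuous. Since $h$ and $\beta_\eps$ are H\"older continuous, \eqref{eq:penal} shows that $\Delta w$ is too. Hence $w\in C^2(\T^n)$ by Schauder theory \cite[Chapter 4]{GT}.
\end{proof}

Put
\[
u_\eps:=V-w_\eps\qquad\text{and}\qquad\mu_\eps:=\beta_\eps(u_\eps)h(\nabla w_\eps)=\bar f+L_\eps w_\eps,
\]
and note that $|\mu_\eps|\le1$. The next lemma supplies the remaining uniform estimates.

\begin{lemma}\label{lem:bounds}
If $\eps>0$, then $\|w_\eps\|_{L^\infty(\T^n)}\le\|V\|_{L^\infty(\T^n)}+\eps$ and
\[
\|\mu_\eps\|_{L^1(\T^n)}\le\|f\|_{L^1(\T^n)}+\eps\|V-\Delta V\|_{L^1(\T^n)}.
\]
\end{lemma}

\begin{proof}
Suppose that the maximum of $w_\eps$ is attained at $x_0$ and exceeds $\|V\|_{L^\infty(\T^n)}+\eps$. Then $L_\eps w_\eps(x_0)\ge0$ by Lemma \ref{lem:Lambda}(1), while $\nabla w_\eps(x_0)=0$ and $\beta_\eps(u_\eps(x_0))=-1$. Now \eqref{eq:penal} gives $\bar f\le-1$, a contradiction. The minimum is treated in the same way.

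For the second estimate, we multiply the identity
\[
\mu_\eps+L_\eps u_\eps=f+\eps(V-\Delta V)
\]
by $\beta_\delta(u_\eps)$, where $\delta>0$, and integrate. Since $\beta_\delta$ is odd and nondecreasing, Lemma \ref{lem:Lambda}(2) and an integration by parts give $\int_{\T^n}\beta_\delta(u_\eps)L_\eps u_\eps\,dx\ge0$. Hence
\[
\int_{\T^n}\mu_\eps\beta_\delta(u_\eps)\,dx\le\|f\|_{L^1(\T^n)}+\eps\|V-\Delta V\|_{L^1(\T^n)}.
\]
The integrand on the left increases to $|\mu_\eps|$ as $\delta\to0$.
\end{proof}

\section{The decomposition theorem}\label{sec:decomp}

By Proposition \ref{prop:exist}, Lemma \ref{lem:bounds}, and compactness, there is a sequence $\eps\to0$ along which $w_\eps\to w$ uniformly and $\mu_\eps\to\mu$ weak-$*$ in $L^\infty(\T^n)$. From now on, $\eps$ belongs to this sequence. The function $w$ is $1$-Lipschitz, and passing to the limit in the sense of distributions gives
\begin{equation}\label{eq:limit}
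\mu=\bar f+\Lambda w,\qquad\text{and hence}\qquad R\mu=\nabla w.
\end{equation}
Set $u:=V-w$. We have not shown that $\nabla w_\eps$ converges strongly, so the nonlinear relation between $\mu$ and $\nabla w$ requires an argument.

\begin{lemma}\label{lem:compl}
We have $|\mu|\le h(\nabla w)$ almost everywhere on $\T^n$, and $\mu=\sgn(u)h(\nabla w)$ almost everywhere on $\{u\ne0\}$.
\end{lemma}

\begin{proof}
Let $x_0\in\R^n$ be a Lebesgue point of both $\mu$ and $\nabla w$. Put $\sigma:=1$ if $u(x_0)>0$ and $\sigma:=-1$ otherwise. We claim that
\begin{equation}\label{eq:claim}
\mu(x_0)\ge\sigma h(\nabla w(x_0)).
\end{equation}
Equation \eqref{eq:penal} is preserved when $f$, $V$, and $w_\eps$ all change sign. The lemma therefore follows by applying \eqref{eq:claim} to $(\mu,u,w)$ and to $(-\mu,-u,-w)$.

Let $\phi$ be as in Lemma \ref{lem:Lambda}(3), and let $K$ be a bound for $|\nabla\phi|$ and $|\Lambda\phi|$. Fix $\eta>0$ and put $N:=(1+4/\eta)^2$. Let $r>0$; if $\sigma=1$, we take $r$ so small that $u>0$ on the closed ball of radius $Nr$ about $x_0$. With $\rho_r$ a standard mollifier supported in the ball of radius $r$, define
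\[
\psi(x):=(w*\rho_r)(x)-\eta r\,\phi\Big(\frac{x-x_0}{r}\Big).
\]
By \eqref{eq:limit} and scaling, everywhere on $\R^n$ we have
\begin{equation}\label{eq:psi}
|\nabla\psi-(\nabla w)*\rho_r|\le K\eta\qquad\text{and}\qquad\bar f+\Lambda\psi\le\mu*\rho_r+K\eta.
\end{equation}

The function $w_\eps-\psi$ tends to $+\infty$ at infinity, so it has a global minimum at some point $x_\eps$. For small $\eps$ we have $|w_\eps-w*\rho_r|\le2r$. Comparing the values of $w_\eps-\psi$ at $x_\eps$ and $x_0$ then gives $\phi((x_\eps-x_0)/r)\le1+4/\eta$, so that $|x_\eps-x_0|\le Nr$. In particular, $\beta_\eps(u_\eps(x_\eps))\ge\sigma$ for small $\eps$.

At $x_\eps$ we have $\nabla w_\eps=\nabla\psi$ and $\Delta w_\eps\ge\Delta\psi$, and also $\Lambda w_\eps\le\Lambda\psi$ by Lemma \ref{lem:Lambda}(1). Thus \eqref{eq:penal} and \eqref{eq:psi} give
\[
\sigma h(\nabla\psi(x_\eps))\le\mu_\eps(x_\eps)\le(\mu*\rho_r)(x_\eps)+K\eta+\eps\big(w_\eps(x_\eps)-\Delta\psi(x_\eps)\big).
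\]
Letting $\eps\to0$ along a subsequence, we obtain a point $y_r$ with $|y_r-x_0|\le Nr$ and
\[
\sigma h(\nabla\psi(y_r))\le(\mu*\rho_r)(y_r)+K\eta.
\]
Since $x_0$ is a Lebesgue point and $N$ does not depend on $r$, we have $(\mu*\rho_r)(y_r)\to\mu(x_0)$ and $((\nabla w)*\rho_r)(y_r)\to\nabla w(x_0)$ as $r\to0$. In view of \eqref{eq:psi},
\[
\min_{|q|\le K\eta}\sigma h(\nabla w(x_0)+q)\le\mu(x_0)+K\eta.
\]
Letting $\eta\to0$ proves \eqref{eq:claim}.
\end{proof}

We can now assemble the decomposition.

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
The function $u=V-w$ is Lipschitz, and \eqref{eq:limit} gives $\mu+\Lambda u=\bar f+\Lambda V=f$. Since $R\mu=\nabla w$ and $|\nabla w|\le1$, we have $h(\nabla w)^2=1-|R\mu|^2$. Claims (1) and (2) therefore follow from Lemma \ref{lem:compl}. Claim (3) follows from Lemma \ref{lem:bounds}, because
\[
\|\mu\|_{L^1(\T^n)}=\lim_{\eps\to0}\int_{\T^n}\mu_\eps\sgn(\mu)\,dx\le\|f\|_{L^1(\T^n)}.
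\]
Finally, $\nabla u=0$ almost everywhere on $\{u=0\}$, since $u\in H^1(\T^n)$.
\end{proof}

\section{The integral inequality}\label{sec:B}

We first give a sufficient condition for a polynomial to satisfy an inequality of the kind in Theorem \ref{thm:B}(3). The condition does not involve the dimension.

\begin{proposition}\label{prop:key}
Let $B(p,s)$ be any real polynomial, put $S:=2B_s+s$, and suppose that
\begin{equation}\label{eq:cond}
E:=B_{pp}+S+\frac{S_p^2+4sS_s^2}{12}\le0\qquad\text{on }\mathcal D.
\end{equation}
If $\mu\in L^\infty(\T^n)$ and $\mu^2+|R\mu|^2\le1$ almost everywhere, then
\[
\int_{\T^n}B(\mu,|R\mu|^2)\,dx\le B(\bar\mu,0).
\]
\end{proposition}

\begin{proof}
On $\T^n\times(0,\infty)$, define the harmonic functions $p:=e^{-t\Lambda}\mu$ and $q:=-e^{-t\Lambda}R\mu$, and put $s:=|q|^2$. The Poisson kernel is a probability density and the unit ball is convex, so $(p,s)$ takes values in $\mathcal D$. Below, $\nabla$, $\dv$, and $\Delta$ act in $x$, and $B$, $S$, and their derivatives are evaluated at $(p,s)$. Set
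\[
a:=\partial_tp,\qquad b:=\nabla p,\qquad M:=\nabla q,\qquad J:=Mq+aq.
\]
Because $R=\nabla\Lambda^{-1}$, the matrix $M$ is symmetric, $\partial_tq=b$, and $\tr M=-a$. Writing $|M|$ for the Hilbert--Schmidt norm, we have
\[
\partial_ts=2b\cdot q,\qquad\nabla s=2Mq,\qquad(\partial_t^2+\Delta)s=2(|b|^2+|M|^2),
\]
and Bochner's identity takes the form
\[
\dv J=q\cdot\nabla(\tr M+a)+|M|^2+a\tr M=|M|^2-a^2.
\]
The chain rule now gives
\begin{align*}
(\partial_t^2+\Delta)B&=B_{pp}(a^2+|b|^2)+4B_{ps}\,b\cdot J\\
&\qquad+4B_{ss}\big((b\cdot q)^2+|Mq|^2\big)+2B_s(|b|^2+|M|^2),\\
\dv(SJ)&=S(|M|^2-a^2)+S_p\,b\cdot J+2S_s\,Mq\cdot J.
\end{align*}
Let $Q:=(\partial_t^2+\Delta)B-\dv(SJ)$. Substituting $2B_s=S-s$, we find
\begin{equation}\label{eq:Q}
\begin{split}
Q&=(B_{pp}+S)(a^2+|b|^2)-s(|b|^2+|M|^2)+S_p\,b\cdot J\\
&\qquad+2(S_s-1)\big((b\cdot q)^2+|Mq|^2\big)-2S_s\,Mq\cdot J.
\end{split}
\end{equation}

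We claim that $Q\le0$. At a given point, choose an orthonormal basis in which $q=(\sqrt s,0,\dots,0)$. Write $b=(b_1,b')$, and let $(m,m')$ be the first row of $M$, where $b',m'\in\R^{n-1}$. Then $|M|^2\ge m^2+2|m'|^2$, $Mq=\sqrt s\,(m,m')$, and $J=\sqrt s\,(a+m,m')$. Inserting these into \eqref{eq:Q} yields
\[
Q\le(B_{pp}+S)(a^2+|b|^2)+Q_1+Q_2,
\]
where
\begin{align*}
Q_1&:=\sqrt s\,S_p\,b_1(a+m)+2sS_s(b_1^2-am)-3s(b_1^2+m^2),\\
Q_2&:=\sqrt s\,S_p\,b'\cdot m'-4s|m'|^2-s|b'|^2.
\end{align*}
Completing the square in $\sqrt s\,m'$ gives $Q_2\le\frac1{16}S_p^2|b'|^2$. For $Q_1$, we use the identity
\[
b_1^2(a+m)^2+(b_1^2-am)^2=(a^2+b_1^2)(b_1^2+m^2).
\]
With $\tau:=\sqrt{s(b_1^2+m^2)}$, the Cauchy--Schwarz inequality gives
\[
Q_1\le\tau\sqrt{(S_p^2+4sS_s^2)(a^2+b_1^2)}-3\tau^2\le\frac{S_p^2+4sS_s^2}{12}(a^2+b_1^2).
\]
Altogether, $Q\le E\,(a^2+|b|^2)\le0$, as claimed.

Now let $I(t):=\int_{\T^n}B(p(x,t),s(x,t))\,dx$. Divergences integrate to zero on $\T^n$, so $I''(t)=\int_{\T^n}Q\,dx\le0$. A bounded concave function on $(0,\infty)$ is nondecreasing. Moreover, $(p,q)$ converges in $L^2(\T^n)$ to $(\mu,-R\mu)$ as $t\to0$, and to $(\bar\mu,0)$ as $t\to\infty$. Hence
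\[
\int_{\T^n}B(\mu,|R\mu|^2)\,dx=\lim_{t\to0}I(t)\le\lim_{t\to\infty}I(t)=B(\bar\mu,0).\qedhere
\]
\end{proof}

It remains to check three elementary inequalities for the polynomial \eqref{eq:B}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $z:=p^2$, so that $s,z\ge0$ and $s+z\le1$ on $\mathcal D$.

For claim (1), we discard nonnegative terms and use $|p|\ge z$ to get
\[
120B+220|p|\ge s(106-102z)+z(114-75s^2)\ge0.
\]

For claim (2), substituting $s=1-z$ gives
\[
120B=120-425z+297z^2-91z^3.
\]
We must therefore show that $P(t):=425t-297t^3+91t^5\le220$ for $0\le t\le1$. At the endpoints, $P(0)=0$ and $P(1)=219$. The derivative $P'(t)=425-891t^2+455t^4$ is a convex function of $t^2$, and it is negative at $t=10/11$ and at $t=1$. So every critical point $t\in(0,1)$ satisfies $t<10/11$. At such a point,
\[
P(t)=P(t)-\frac t5P'(t)=340t-\frac{594}{5}t^3\le\frac{292600}{1331}<220,
\]
because the cubic is increasing on $[0,10/11]$ and equals $292600/1331$ at $10/11$.

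For claim (3), we verify \eqref{eq:cond}. Differentiating \eqref{eq:B} gives
\begin{align*}
120B_{pp}&=-212-204s+84z-150s^2+96sz,\\
30S&=53+36s-51z+12s^2-75sz+4z^2.
\end{align*}
It follows that
\begin{align*}
2700(B_{pp}+S)&=-1350s-2700z-2295s^2-4590sz+360z^2,\\
2700\cdot\frac{S_p^2+4sS_s^2}{12}&=z(51+75s-8z)^2+s(36+24s-75z)^2\\
&=1296s+2601z+1728s^2+2250sz-816z^2\\
&\qquad+576s^3+2025s^2z+4425sz^2+64z^3.
\end{align*}
Adding these, we obtain
\begin{align*}
-2700E&=(54s+99z)+(567s^2+2340sz+456z^2)\\
&\qquad-(576s^3+2025s^2z+4425sz^2+64z^3).
\end{align*}
Since $s+z\le1$, the right side does not increase if we multiply the first bracket by $(s+z)^2$ and the second by $s+z$. Hence
\begin{align*}
-2700E&\ge45s^3+1089s^2z-1377sz^2+491z^3\\
&=45s^3+z(33s-21z)^2+9sz^2+50z^3\ge0.
\end{align*}
Thus Proposition \ref{prop:key} applies. As $|\bar\mu|\le1$, we have $120B(\bar\mu,0)=-106\bar\mu^2+7\bar\mu^4\le0$, which completes the proof.
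\end{proof}

\section{The lower bound}\label{sec:lower}

We first recall the harmonic function and the extremal example behind Davis's theorem \cite{Davis}; see also \cite[Section 2]{BHV}. For $x\in\R$ and $|y|\le1$, let
\[
D(x,y):=\frac8{\pi^2}\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}e^{-(2k+1)\pi|x|/2}\cos\frac{(2k+1)\pi y}{2},\qquad U(x,y):=|x|+D(x,y).
\]
The function $D$ is bounded and continuous, it vanishes when $|y|=1$, and $U(0,0)=1/K_D$. For $x>0$ and $|y|<1$, the function $U$ is harmonic and
\[
\partial_xU(x,y)=1-\frac4\pi\operatorname{Re}\arctan e^{-\pi(x+iy)/2},
\]
which tends to $0$ as $x\to0$. By even reflection, $U$ is harmonic in the whole strip $|y|<1$.

\begin{lemma}\label{lem:davis}
There exists $g\in L^2(\T)$ such that $\bar g=0$, $|Rg|=1$ almost everywhere, and
\[
\int_\T|x+\rho g(t)|\,dt=|x|+\rho D(x/\rho,0)
\]
for all $x\in\R$ and $\rho>0$.
\end{lemma}

\begin{proof}
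The function $F(\zeta):=\frac2\pi\log\frac{1+\zeta}{1-\zeta}$ belongs to the Hardy space $H^2$ of the unit disc, vanishes at $0$, and maps the disc onto the strip. Let $g(t):=\operatorname{Re}F(e^{2\pi it})$. Then $\bar g=0$ and $Rg(t)=-\operatorname{Im}F(e^{2\pi it})=\pm1$. The mean value property for the harmonic function $U(x+\operatorname{Re}F,\operatorname{Im}F)$, on circles whose radii tend to $1$, gives $\int_\T|x+g|\,dt=U(x,0)$. The general case follows by scaling.
\end{proof}

We use this example in the second variable, with an amplitude that depends on the first.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G$ be a conformal map of the unit disc onto the rectangle $(-4/\pi,4/\pi)\times(-1,1)$ with $G(0)=0$. It extends to a homeomorphism of the closures. Write
\[
G(e^{2\pi it})=X(t)+iY(t),\qquad\rho:=\sqrt{1-Y^2},\qquad\theta:=\frac{\pi Y}{2}.
\]
Then $\bar X=0$, $RX=-Y$, and $|X|=4/\pi$ wherever $\rho>0$. For $N\in\mathbb N$, define a mean-zero function in $L^2(\T^n)$ by
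\[
f_N(x):=X(x_1)+\rho(x_1)g(Nx_2).
\]
The second term has Fourier coefficients $\widehat\rho(j)\widehat g(k)$ at the frequencies $(j,Nk,0,\dots,0)$ with $k\ne0$. At each of these, the symbol of $R$ tends to $(0,i\sgn k,0,\dots,0)$ as $N\to\infty$. By Plancherel's theorem and dominated convergence,
\[
\big\|Rf_N-\big(-Y(x_1),\,\rho(x_1)(Rg)(Nx_2),\,0,\dots,0\big)\big\|_{L^2(\T^n)}\longrightarrow0.
\]
The vector field being subtracted has length $1$ almost everywhere. Hence $|\{|Rf_N|>\lambda\}|\to1$ for every $\lambda<1$. By Lemma \ref{lem:davis}, the norm $\|f_N\|_{L^1(\T^n)}$ does not depend on $N$ and equals
\[
A:=\int_\T|X|\,dt+\int_{\{\rho>0\}}\rho D(X/\rho,0)\,dt.
\]
Lemma \ref{lem:transfer} therefore gives $C_n\ge1/A$. On the other hand, the mean value property for $U\circ G$ gives $1/K_D=\int_\T|X|\,dt+\int_\T D(X,Y)\,dt$, so that
\begin{equation}\label{eq:gap}
\frac1{K_D}-A=\int_\T D(X,Y)\,dt-\int_{\{\rho>0\}}\rho D(X/\rho,0)\,dt.
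\end{equation}

We estimate the two integrals in terms of
\[
\gamma:=\frac{8e^{-2}}{\pi^2\cosh2}>0.029.
\]
For odd $m$, the harmonic function $\cosh(m\pi x/2)\cos(m\pi y/2)$ vanishes on the horizontal sides of the rectangle, so the mean value property gives
\begin{equation}\label{eq:moments}
\int_\T\cos m\theta\,dt=\frac1{\cosh2m}.
\end{equation}
Integrating the series for $D$ term by term gives an alternating series with decreasing terms, and so
\begin{equation}\label{eq:first}
\int_\T D(X,Y)\,dt\ge\frac8{\pi^2}\Big(\frac{e^{-2}}{\cosh2}-\frac{e^{-6}}{9\cosh6}\Big)>0.999\,\gamma.
\end{equation}

For the second integral, the product formula for the cosine and Bernoulli's inequality give
\[
\cos\theta=\prod_{k=0}^\infty\Big(1-\frac{Y^2}{(2k+1)^2}\Big)\ge(1-Y^2)^{\pi^2/8}=\rho^{\pi^2/4}\ge\rho^{5/2}.
\]
Where $\rho>0$, we bound the alternating series for $D$ by its first term and use $e^{1-1/\rho}\le\rho$ to obtain
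\[
\rho D(X/\rho,0)\le\frac8{\pi^2}\rho e^{-2/\rho}\le\frac{8e^{-2}}{\pi^2}\rho^3\le\frac{8e^{-2}}{\pi^2}(\cos\theta)^{6/5}.
\]
By H\"older's inequality, the identity $4\cos^3\theta=3\cos\theta+\cos3\theta$, and \eqref{eq:moments},
\begin{align*}
\int_\T(\cos\theta)^{6/5}\,dt&\le\Big(\int_\T\cos\theta\,dt\Big)^{9/10}\Big(\int_\T\cos^3\theta\,dt\Big)^{1/10}\\
&=\frac1{\cosh2}\Big(\frac34+\frac{\cosh2}{4\cosh6}\Big)^{1/10}<\frac{(0.76)^{1/10}}{\cosh2}<\frac{0.973}{\cosh2}.
\end{align*}
So the second integral in \eqref{eq:gap} is less than $0.973\,\gamma$. Combining this with \eqref{eq:first} and $1/K_D<0.7425$, we conclude that
\[
A<0.7425-0.026\cdot0.029<0.7418.
\]
Hence $C_n\ge1/A>1.348$.
\end{proof}

\section*{Artificial Intelligence Statement}

This paper, including its proofs, was produced by a large language model. No step depends on a computer calculation.

\end{document}
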